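# Planar lattices: a relative of the semi-Baxter sequence with a non-integer exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We enumerate planar lattices. Their drawings are known to be counted by the semi-Baxter numbers, but to our knowledge the number of lattices themselves was unknown, even to exponential order. We give a system of equations that counts them up to isomorphism, derive an asymptotic formula $A\gamma^nn^{-\alpha}$, and prove that the generating function is not D-finite. The exponent $\alpha$ lies strictly between the exponent 6 of the drawings and the exponent of labelled planar lattices, which we also determine. The proofs rest on a weighted generating tree with two labels, whose functional equation we solve by the kernel method.

## 1. Introduction

This article is devoted to the enumeration of *planar lattices*, the finite lattices whose Hasse diagram can be drawn upward without crossings. They are the lattices of order dimension at most 2, and their structure has been understood since the 1970s [3, 16, 18, 19]. To our knowledge, however, no formula, recurrence or growth rate is known for their number. Existing results concern small lattices [15], subfamilies such as slim semimodular lattices [6], or drawings.

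The closest work concerns drawings. Fusy, Narmanli and Schaeffer [12] showed that these are equinumerous with plane permutations. Bouvel, Guerrini, Rechnitzer and Rinaldi [5] had enumerated those by the *semi-Baxter numbers*. A lattice may have exponentially many drawings, so this gives only an upper bound for our problem.

Let $\ell_n$ be the number of planar lattices with $n$ elements up to isomorphism, and $\hat\ell_n$ the number of planar lattices on the set $\{1,\dots,n\}$. Theorem 11 determines both sequences exactly. Our other main results are the following.

**Theorem 1.** *Let $\gamma(\theta)=(2\cos\theta)^2/(2\cos\theta-1)^3$. There are constants $A,\hat A>0$ and angles $2\pi/11<\hat\vartheta<\vartheta<\pi/5$, characterized in Subsection 4.2, such that*
$$\ell_n\sim A\,\gamma(\vartheta)^n\,n^{-1-\pi/\vartheta},\qquad \hat\ell_n\sim \hat A\,n!\,\gamma(\hat\vartheta)^n\,n^{-1-\pi/\hat\vartheta}.$$

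**Theorem 2.** *The series $\sum_n\ell_nx^n$ is not D-finite: it satisfies no nontrivial linear differential equation with polynomial coefficients.*

Drawings correspond to the angle $\pi/5$, and the three families compare as follows. The decimals in the first two columns are numerical estimates from truncated series, and no proof uses them.

| | labelled lattices (divided by $n!$) | unlabelled lattices | drawings |
|---|---|---|---|
| growth rate | $\approx10.84$ | $\approx11.03$ | $(11+5\sqrt5)/2\approx11.09$ |
| exponent | $\approx6.04$ | $\approx6.01$ | $6$ |

Forgetting the drawing thus changes the exponent, which does not happen between planar maps and planar graphs [14].

Our method is that of [5]. We build a generating tree with two labels, change the catalytic variables to reach quarter plane walks with small steps, and exploit the symmetries of the kernel. We combine it with the classical decomposition into 3-connected components [20]. This requires a weight on transitive edges, which we must ultimately take *negative*, so the probabilistic estimates of [7] do not apply. (Albert and Bousquet-Mélou [1] met a similar negative weight for two stacks in parallel.) We use instead an elliptic parametrization of the kernel, as in [10]. That such parametrizations can produce logarithms in asymptotic expansions was shown for a quadrant model in [9].

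Section 2 recalls facts about networks and reduces the problem to 3-connected ones. Section 3 gives the generating tree and solves its functional equation. Section 4 returns to lattices.

## 2. Networks, diagrams and the semi-Baxter numbers

A *network* is a finite acyclic directed multigraph with one source and one sink, its two distinct *poles*, that can be embedded in the plane with both poles on the outer face. Its other vertices are *inner*. An edge from $u$ to $v$ is *transitive* if some directed path of length at least 2 joins $u$ to $v$. Otherwise it is a *cover*.

A *plane network*, or plane bipolar orientation, is a network with such an embedding, up to orientation-preserving homeomorphism. Each inner face is bounded by two directed paths with the same ends, its left and right *sides*. The two corresponding paths for the outer face are the *boundaries*. A *diagram* is a plane network with no transitive or multiple edge.

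A network is *prime* if adding an edge between its poles gives a simple 3-connected graph. We use four known facts.

**(F1)** [16, 18] The Hasse diagrams of planar lattices with at least two elements are exactly the networks with no transitive or multiple edge.

**(F2)** [5, 12] The number of diagrams with $n\ge1$ inner vertices is the semi-Baxter number $SB_n$. The sequence begins $1,2,6,23,104,530,2958$, and
$$(n+3)(n+4)SB_n=(11n^2+11n-6)SB_{n-1}+(n-2)(n-3)SB_{n-2}.$$
Moreover $SB_n\sim A_0x_0^{-n}n^{-6}$, where $A_0>0$ and $x_0=0.09016\ldots$ satisfies $11x_0+x_0^2=1$. We set $D(x)=1+\sum_{n\ge1}SB_nx^n$.

**(F3)** ([17], as stated in [13]) Plane networks with left and right boundaries of lengths $l+1$ and $l'+1$ are in bijection with walks in $\mathbb N^2$ from $(0,l)$ to $(l',0)$, with steps $(1,-1)$ and $(-i,j)$ for $i,j\ge0$. Inner vertices correspond to steps $(1,-1)$. Inner faces with sides of lengths $i+1$ and $j+1$ correspond to steps $(-i,j)$. There is one more edge than there are steps.

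**(F4)** (Trakhtenbrot, Whitney; see [8, 20]) A network with at least two edges is, in a unique way, one of the following:

- a series composition of at least two non-series networks;
- a parallel composition of at least two non-parallel networks;
- a prime network whose edges are replaced by networks.

Its embeddings are obtained recursively, by ordering the parallel components and choosing one of the two mirror embeddings of each prime network. The only possible nontrivial automorphism of a prime network is a reflection.

**Lemma 3.** *In a plane network, let $e$ be an edge from $u$ to $v$, and let $\pi$ be another directed path from $u$ to $v$. Then $e$ is a whole side of the face incident to it inside the cycle $e\cup\pi$.*

*Proof.* No pole lies strictly inside the cycle. Following edges forwards and backwards until the cycle is met, we see that every vertex on or inside it lies on a directed path from $u$ to $v$. This applies to the ends of the side containing $e$. By acyclicity they are $u$ and $v$. ∎

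So a plane network is a diagram if and only if all sides of its inner faces have length at least 2.

A plane network is *symmetric* if it equals its mirror image. The reflection preserves edge directions. Its axis therefore goes from pole to pole through vertices, along edges, and through faces from bottom to top.

Let $R(x,y)$ count plane prime networks, with weight $x$ per inner vertex, $y$ per cover and $y-1$ per transitive edge. Let $R^s(x,y,\bar y)$ count the symmetric ones, with the same weights for inner vertices and for edges on the axis. Each mirror pair of other edges has weight $\bar y$ (covers) or $\bar y-1$ (transitive edges). Both series have nonnegative coefficients in $x$, $y-1$, $\bar y-1$. Put
$$S(x,y)=\frac{xy^2}{1+xy},\qquad \Psi=S+R,\qquad \Psi^s=S+R^s.$$

**Proposition 4.** *The series $L(x)=\sum_{n\ge2}\ell_nx^{n-2}$ and $\hat L(x)=\sum_{n\ge2}\hat\ell_nx^{n-2}/n!$ satisfy*
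$$L=\exp\sum_{k\ge1}\frac{N(x^k)}k,\qquad 2N(x)=\Psi(x,L(x))+\Psi^s(x,L(x),L(x^2)),\tag{1}$$
$$\hat L=\exp\hat N,\qquad 2\hat N=\Psi(x,\hat L)+S(x,\hat L).\tag{2}$$

*Proof.* We use (F1) and (F4). Let $N$ count the Hasse diagrams of series or prime type. A parallel component cannot be a single edge. So a Hasse diagram is a multiset of objects counted by $N$, the empty multiset standing for the single edge.

If $I$ counts the non-series Hasse diagrams, then $L=I/(1-xI)$. The series ones are therefore counted by $L-I=S(x,L)$.

In a prime network, a cover may be replaced by any Hasse diagram, and a transitive edge by any but the single edge. A prime network has two plane versions if it has no nontrivial automorphism, and one otherwise. Burnside's lemma gives the contribution $(R+R^s)/2$.

In the labelled case each object is weighted by the inverse of its number of automorphisms. Multisets then give an exponential, and prime networks give $R/2$. ∎

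## 3. Weighted networks

### 3.1 Definition, context, and summary of our results

The semi-Baxter numbers determine $\Psi$ only along the curve $y=D(x)$. To leave this curve we allow transitive edges.

Call a plane network *reduced* if no inner face has degree 2. By Lemma 3, its multiple edges are transitive. Throughout,
$$c=1+\tau.$$
Let $W(x,\tau)$ count reduced networks, with weight $x$ per inner vertex, $c$ per cover and $\tau$ per transitive edge. Thus $W(x,0)=D(x)$.

Let $W^s(x,\tau,g)$ count the symmetric ones, with weight $x$ per inner vertex. Here $c$ and $\tau$ weight mirror pairs of edges, while covers and transitive edges on the axis have weights $g$ and $g-1$.

**Proposition 5.** *With $\bar W=W(x^2,\tau)$, we have*
$$\frac1c=\frac1W+\Psi(x,W),\tag{3}$$
$$\frac{W^s}{\bar W}=\frac gc+\Psi^s(x,W^s,\bar W).\tag{4}$$

*Proof.* Substituting a reduced network for an edge preserves its weight, with one exception: a single edge put in place of a transitive edge has weight $c-1$ instead of $c$. So reduced networks of series or prime type are counted by $\Psi(x,W)$.

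Any reduced network other than the single edge is a nonempty sequence of these in parallel, with an optional edge in each gap and at each end. An optional edge contributes $1+\tau=c$. Hence $W=c/(1-c\Psi)$, which is (3).

In a symmetric network the parallel decomposition is palindromic. Its left part, possibly empty, is counted by $\bar W$ in general, and by $\bar W/c$ if it may not end with an edge. A central edge contributes $g+(g-1)(\bar W/c-1)$. A central face contributes $\bar W/c-1$. Any other central component contributes $\bar W\Psi^s$. Summing gives (4). ∎

We now express $W$ and $W^s$ through a generating tree, solve for $W$, and describe its singularity.

### 3.2 Succession rule for weighted networks

Write $P(a)=(a+c)(a+\tau)=p_0a^2+p_1a+p_2$, so that $p_0=1$, $p_1=c+\tau$ and $p_2=c\tau$. Consider the weighted succession rule
$$\Omega_{net}=\begin{cases}(0,1)\\ (h,k)\rightsquigarrow(h-1,k+1)&\text{weight }c^2,\ \text{ if }h\ge1,\\ (h,k)\rightsquigarrow(h+1-i,\,k-1+j)&\text{weight }cx\,p_ip_j,\ \text{ if }k\ge1,\end{cases}$$
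where $0\le i\le\min(h,2)$ and $0\le j\le2$. The weight of a node is the product of the weights along its branch. Let $G_{h,k}(x,\tau)$ be the total weight of the nodes labelled $(h,k)$.

A branch of degree $n$ in $x$ has length at most $2n$, and ends with $h\le n$ and $k\le2n+1$. Hence $G(a,v)=\sum G_{h,k}a^hv^k$ converges for small $x$, uniformly for bounded $a,v,\tau$. Note also that $G_{0,0}=0$.

**Proposition 6.** *With $p(Z)=(1+cZ)(1+\tau Z)$, we have*
$$W=c+c^3G_{1,0},\tag{5}$$
$$W^s=g+gc\sum_{h\ge1}G_{h,0}(x^2,\tau)\,[Z^h]\frac{p(Z)}{1-\left(\frac g{cx}-\tau\right)Z}.\tag{6}$$

*Proof. Chords.* Deleting the transitive edges of a reduced network leaves a diagram. If one of them is put back, Lemma 3 shows that it is a chord of a side or boundary, spanning at least two edges. Hence a reduced network other than the single edge consists of:

- a diagram with at least one inner vertex;
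- for each side and boundary, a set of noncrossing *short* chords, meaning chords that do not join the two ends of that path;
- an optional end-to-end chord in each inner face and along each boundary, each contributing a factor $c$.

Let $\sigma(u)$ count paths of length at least 2 with their short chords, $u$ marking length. Cut such a path at the end of the longest chord or edge leaving its first vertex. This gives $\sigma=(u+\tau\sigma)(u+c\sigma)$. So $Z=\sigma/u$ satisfies $u=Z/p(Z)$.

*Change of variable.* Consider the diagrams with at least one inner vertex, equipped with chords in the inner faces and short chords along the left boundary. Given a series $\phi(u)$, multiply the weight of each by $[u^j]\phi$, where $j+1$ is the length of its right boundary. We claim that the total weight is
$$M(\phi)=c\sum_hG_{h,0}\,[Z^h]\phi.$$

By (F3), $M(\phi)/c$ counts walks in $\mathbb N^2$. A step $(1,-1)$ has weight $cx$, and a step $(-i,j)$ has weight $c^2\,[u^i]Z\,[u^j]Z$. The starting point $(0,j)$ has weight $[u^j]Z$, and the endpoint $(j,0)$ has weight $[u^j]\phi$.

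Fix the sequence of step types, vertex or face. Apart from the factors $cx$ and $c^2$, the sum is then a product of two terms, one for each coordinate. For the second coordinate, start from $Z$, multiply by $Z$ at each face step, apply $\partial:\psi\mapsto(\psi-\psi(0))/u$ at each vertex step, and take the constant term. For the first coordinate, do the same starting from $\phi$ and reading the steps backwards.

In the basis $(Z^k)$ we have $\partial1=0$ and $\partial Z^k=\sum_jp_jZ^{k-1+j}$ for $k\ge1$. These operators act on $k$, and their transposes on $h$, exactly as in $\Omega_{net}$. This proves the claim. Since $W=c+c^2M(Z)$, we obtain (5).

*Symmetric networks.* Draw a virtual edge along the axis in each inner face that it crosses, and keep the left half. This is an arbitrary reduced network, whose right boundary is the axis. Folding paths onto the left half shows that transitivity of real edges is unaffected. By Lemma 3, an edge of the right boundary may be virtual exactly when it is transitive. Each such edge therefore has weight $(g-1)+1=g$, as do the covers on that boundary.

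The single edge contributes $g$. In all other cases, the right boundary is a sequence of edges of the underlying diagram and of outermost chords. Relative to the weights in $M$, taken at $x^2$, these pieces are counted by $\zeta=g(u/c+\sigma)$, and each vertex between two pieces needs a factor $1/x$. Including the optional chord on the left, we get $W^s=g+cM(\phi)$ with
$$\phi=\frac{\zeta/u}{1-\zeta/x}=\frac gc\cdot\frac{p(Z)}{1+\tau Z-gZ/(cx)}.$$
This is (6). ∎

Define the kernel and the section
$$K(a,b)=cxP(a)P(b)-ab+c^2,\qquad G_0(v)=G(0,v).$$

**Proposition 7.** *With $v=1/b$, the series $G$ satisfies*
$$K\,G(a,v)=cxP(a)P(b)G(a,0)+\big[c^2+xP(b)(cp_1a+c^2\tau+\tau ab)\big]G_0(v)-a-\frac{x\tau W}c\,aP(b).\tag{7}$$

*Proof.* Let $G_1=[a^1]G$. The rule translates into
$$G=v+\frac{c^2v}a(G-G_0)+\frac{cxP(b)}b\Big[\frac{P(a)}a\big(G-G(a,0)\big)-\Big(p_1+\frac{p_2}a\Big)G_0-p_2(G_1-G_{1,0})\Big].$$
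Its constant term in $a$ reads $G_0=v+c^2vG_1$. With (5), this gives $G_{0,1}=W/c$ and $c^2(G_1-G_{1,0})=bG_0-W/c$. Substitute, and multiply by $ab$. ∎

### 3.3 Enumerative results

We state the results first and prove them in Subsection 3.4. Parametrize $\tau>-1/5$ by $r\in(3/2,2)$, and define $x_c(\tau)$, through
$$c=\frac1{(2-r)(1+r)},\qquad x_c(\tau)=\frac{(2-r)^3}{r-1}.$$
Then $\tau/c=r^2-r-1$ and $x_c'(\tau)<0$. We call $x=x_c(\tau)$ the *critical curve*. Since $x_c+\tau/c=(2r-3)^2/(r-1)>0$, the region
$$\mathcal U=\{(x,\tau):\ \tau>-1/5,\ \ \max(0,-\tau/c)<x<x_c(\tau)\}$$
is connected. With $m=cxP(a)$, the discriminant of $K$ in $b$ is the quartic
$$\Delta(a)=m^2-2p_1am+a^2-4c^2m.$$

**Lemma 8.** *On $\mathcal U$, the curve $K=0$ is smooth in $\mathbb P^1\times\mathbb P^1$, and $\Delta$ has four real roots satisfying $-\tau\le a_1<a_2<a_3<a_4$.*

We can thus define analytic functions on $\mathcal U$ by
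$$\varpi=\frac1\pi\int_{a_2}^{a_3}\!\frac{\mathrm da}{\sqrt\Delta},\qquad T=\frac2\varpi\int_{a_1}^{a_2}\!\frac{\mathrm da}{\sqrt{-\Delta}},\qquad d=\frac1\varpi\int_{a_4}^\infty\!\frac{\mathrm da}{\sqrt\Delta},\qquad\theta=\frac{\pi-2d}3.$$

**Theorem 9.** *We have $\theta>0$ on $\mathcal U$. For $(x,\tau)\in\mathcal U$ with $\tau<2$ and $x$ small,*
$$c+\tau+\frac{\tau^2W}c=\frac{\Sigma}{2c^2x^2\varpi^3},\tag{8}$$
*where*
$$\Sigma=\frac{2\pi}T\sum_{\xi\in\frac{2\pi}T\mathbb Z}f(\xi),\qquad f(\xi)=\frac{\xi^2\sinh^2(d\xi)}{\sinh(\pi\xi)\sinh(\theta\xi)}.$$
*This formula continues $W$ analytically to $\mathcal U\cap\{\tau<0\}$.*

Put $\nu=\pi/\theta$ and $q=e^{-T}$.

**Proposition 10.** *Near a point $(x^*,\tau^*)$ of the critical curve, the functions $\varpi$, $\theta$ and $q/(x_c(\tau)-x)$ extend holomorphically, with positive values at that point. On the critical curve,*
$$\cos\theta=\frac1{2(r-1)},\qquad\text{so that}\qquad x_c=1/\gamma(\theta).\tag{9}$$

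*Suppose that $\nu^*=\nu(x^*,\tau^*)$ lies in $(5,11/2)$. Then $W$ extends holomorphically to the nearby points where $|\arg q|<\pi$. There are holomorphic functions $W_0,W_1$, with $W_1(x^*,\tau^*)\neq0$, such that for every $J$, as $(x,\tau)\to(x^*,\tau^*)$,*
$$W=W_0+W_1q^\nu+E_J+O(|q|^J).\tag{10}$$
*Here $E_J$ is a finite combination, with holomorphic coefficients, of the functions*
$$q^j\ \ (j\ge6),\qquad q^{j\nu}\ \ (j\ge2),\qquad\frac{q^{j\nu}-q^{j\nu^*}}{\nu-\nu^*}\ \ (j\ge3).$$
*In particular, $W=W_0+W_1q^\nu+O(|q|^6)$.*

### 3.4 Enumerative results: proofs

*Proof of Lemma 8.* The lines $a=\infty$ and $b=\infty$ each meet the curve in two distinct points, so it is smooth there.

Off the diagonal, $A_1=(a+c)(b+c)$ and $A_2=(a+\tau)(b+\tau)$ are local coordinates, and $K=cxA_1A_2+\tau A_1-cA_2+c$. This conic is smooth unless $cx+\tau=0$.

A singular point on the diagonal gives a multiple root of
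$$K(a,a)=(a+c)\big(cx(a+c)(a+\tau)^2-a+c\big).$$
The root $-c$ is simple. Logarithmic differentiation shows that a multiple root satisfies $a^2-c^2=c(a+\tau)$. So either $a=cr$, which forces $x=x_c(\tau)$, or $a=c(1-r)$, which forces $x<0$.

On $\mathcal U$ the curve is therefore smooth of genus 1, and $\Delta$ has four distinct roots. For $1<\tau<2$ and small $x$, the signs of $\Delta$ at $-\tau,\ 0,\ x^{-1/2},\ 1/(cx),\ +\infty$ are $+,-,+,-,+$. Hence, for these parameters,
$$-\tau<a_1<0<a_2<x^{-1/2}<a_3<a_4.\tag{11}$$
By connectedness the roots are real throughout $\mathcal U$. Since $\Delta(-\tau)=\tau^2\ge0$, the point $-\tau$ never enters $(a_1,a_2)$, so $-\tau\le a_1$. ∎

*Proof of Theorem 9. Parametrization.* Let $a(\omega)$ be the elliptic function with $a'^2=\varpi^2\Delta(a)$ and $a(0)=a_1$. It is even, of order 2, with periods $2\pi$ and $iT$. It maps the lines $\Re\omega=0$ and $\Re\omega=\pi$ onto $[a_1,a_2]$ and $[a_3,a_4]$. On $(0,\pi)$ it has negative derivative and one pole, at $\pi-d$, with residue $1/(cx\varpi)$. We parametrize the curve by $(a(\omega),b(\omega))$, where $K_b=m(2b+p_1)-a$ equals $a'/\varpi$.

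Let $\eta\in(0,\pi-d)$ satisfy $a(\eta)=-c$. The points $(-c,-c)$ and $(-c,\infty)$ correspond to $-\eta$ and $\eta$. Exchanging $a$ and $b$ is an involution of the torus that fixes $-\eta$, so it is $\omega\mapsto-2\eta-\omega$. Thus $b(\omega)=a(\omega+2\eta)$.

The poles of $b$ are $\eta$ and $-5\eta$, and the second must be the point $(-\tau,\infty)$. As $-c<-\tau\le a_1$, the number $5\eta$ is at distance less than $\eta$ from $2\pi\mathbb Z$. This forces $\eta>\pi/3$. So $3\eta$ is a pole of $a$ in $(\pi,3\pi-3d)$, and must equal $\pi+d$. It follows that $d<\pi/2$, that $\theta>0$, and that
$$b(\omega)=a(\omega+\pi-\theta).$$
The involutions preserving $a$ and $b$ are thus $\omega\mapsto-\omega$ and $\omega\mapsto2\theta-\omega$. The point $(-\tau,\infty)$ corresponds to $\omega=\theta-d$.

*Separation of variables.* On the curve, the bracket in (7) equals $a^2(b+c)(c^2+\tau b)/(cP(a))$. Let $\tilde b$ be the second root of $K(a,\cdot)$. Then
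$$m(b+c)(\tilde b+c)=c(a+c),\qquad m(b+\tau)(\tilde b+\tau)=\tau a+c^2.$$
We also have $\frac1{P(b)}=\frac1{b+\tau}-\frac1{b+c}$ and $\frac{c\tau P(a)}a+p_1=(\tau a+c^2)\big(c+\frac{\tau^2}a\big)$. Together these give
$$\frac{c\tau P(a)}{aP(b)}+\frac{p_1}{b+\tau}=m\tilde b-\frac{\tau^2m}a,\qquad\text{where }\ 2m\tilde b=a-p_1m-K_b.$$
Multiplying (7) by $c\tau P(a)/(a^2P(b))$ therefore yields, on the curve,
$$F(a)+H(1/b)=-\frac{a'(\omega)}{2\varpi},\tag{12}$$
with
$$F(a)=\frac{c\tau m}a\Big(\frac{P(a)G(a,0)}a-c\tau G_{1,0}\Big)-\frac{a-p_1m}2,\qquad H(v)=\frac{\tau(c^2v+\tau)G_0(v)+p_1v}{1+\tau v}.$$
The function $F$ is regular at 0, and $H'(0)$ is the left-hand side of (8).

*Domain of validity.* Take $1<\tau<2$ and $x$ small, so that (11) holds. On $\Re\omega=\theta$ we have $b\in[a_3,a_4]$, and the two roots of $K(\cdot,b)$ are complex conjugates. Hence $|a|^2=c\tau+c/(xP(b))\le c^2$. By evenness and the maximum principle, $|a|\le c$ on the strip $|\Re\omega|\le\theta$.

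Similarly, $|b|^2\ge c\tau$ on $\Re\omega=0$. The zeros of $a$ lie on $\Re\omega\in2\pi\mathbb Z$, so $b$ has no zero in the strip $|\Re\omega-\theta|\le\theta$. There $|1/b|\le(c\tau)^{-1/2}<1/\tau$.

Thus $F(a(\omega))$ and $H(1/b(\omega))$ are holomorphic on their respective strips, and (12) holds on the intersection. Finally, $K_b=-\tau<0$ at the point $(-\tau,\infty)$. So $a'(\theta-d)<0$, which gives $0<\theta-d<\theta$.

*Solution.* We expand in Fourier series, with $\xi$ ranging over the positive multiples of $2\pi/T$. Integrating $a(\omega)e^{-\xi\omega}$ around a period rectangle gives, for $|\Re\omega|<\pi-d$,
$$a(\omega)=\text{const}-\frac{4\pi}{Tcx\varpi}\sum_\xi\frac{\sinh d\xi}{\sinh\pi\xi}\cosh\xi\omega.$$
Now $F(a(\omega))$ is even about 0, and $H(1/b(\omega))$ is even about $\theta$. Comparing the coefficients of $\sinh\xi\omega$ in (12) eliminates $F$:
$$H(1/b(\omega))=\text{const}-\frac{2\pi}{Tcx\varpi^2}\sum_\xi\frac{\xi\sinh d\xi}{\sinh\pi\xi\,\sinh\theta\xi}\cosh\xi(\omega-\theta).$$
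At $\omega=\theta-d$, the function $1/b$ vanishes with derivative $cx\varpi$. Differentiating there gives (8).

Since $f(\xi)=O(\xi^2e^{-4\theta|\xi|})$, the right-hand side of (8) is analytic on $\mathcal U$. The identity therefore extends to the connected set $\mathcal U\cap\{\tau<2,\ x<\epsilon\}$ for small $\epsilon$. ∎

*Proof of Proposition 10.* On the critical curve, direct substitution gives
$$\Delta(cr+s)=s^2(c^2x^2s^2-2cxC_1s-C_0),$$
$$C_0=\frac{(2r-1)(2r-3)}{(r^2-1)^2}>0,\qquad C_1=\frac{r(2r-3)}{(r^2-1)(2-r)}>0.$$
So $a_2$ and $a_3$ merge, while $a_1<cr<a_4$ remain simple. Near $(x^*,\tau^*)$ we may write
$$\Delta=c^2x^2(a-a_1)(a-a_4)\big((a-a_0)^2-\varepsilon\big)$$
with $a_0,a_1,a_4,\varepsilon$ holomorphic. Differentiating $\Delta=K_b^2-4mK$ at the singular point gives $\partial_x\Delta(cr)=-4cmP(cr)^2\ne0$. Hence $\varepsilon$ vanishes to first order on the critical curve.

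The substitution $a=a_0+\sqrt\varepsilon\cos s$ shows that $\varpi$ is holomorphic, and equals $C_0^{-1/2}$ on the critical curve. The integral defining $d$ avoids the merging roots, so $d$ is holomorphic too. On the critical curve it is elementary:
$$\tan d=\frac{\sqrt{C_0}}{C_1}=\frac{2-r}r\sqrt{\frac{2r-1}{2r-3}}.$$
If $r=1+1/(2\cos\beta)$ with $0<\beta<\pi/3$, the right-hand side is $\cot(3\beta/2)$. Thus $\theta=\beta$, which proves (9).

As $\varepsilon\to0$ we have $T\to\infty$. The modular invariant of the curve is $\mathsf j=q^{-1}+744+\cdots$. Its expression through the cross-ratio of the four roots shows that $1/\mathsf j$ is $\varepsilon$ times a nonvanishing holomorphic function. The same then holds for $q$.

For $s>0$, let $\Gamma_s$ be the contour $\Im\xi=s+|\Re\xi|$, oriented from left to right. Apply Poisson summation to $\Sigma$, deform the contours, and sum the resulting geometric series:
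$$\Sigma=\int_{\mathbb R}f(\xi)\,\mathrm d\xi+2\int_{\Gamma_{1/2}}\frac{f(\xi)}{e^{-iT\xi}-1}\,\mathrm d\xi.$$
The function $f$ decays exponentially along these contours, uniformly for complex $\theta$ near $\pi/\nu^*$. When $|\Im T|<\pi<\Re T$, we have $|e^{iT\xi}|\le|q|^s$ on and above $\Gamma_s$. This continues $\Sigma$. It also continues $W$, because $\nu^*\neq5$ implies $\tau^*\ne0$ by (9).

Now move the contour to $\Gamma_s$, with $s>J$ and $s\notin\mathbb N\cup\nu^*\mathbb N$. The remaining integral is $O(|q|^J)$. The poles crossed are multiples of $i$ and of $i\nu$, and contribute as follows.

- The poles $i,\dots,5i$ give holomorphic terms, which we put in $W_0$.
- The pole $i\nu$ gives $-2\nu^3\cot(\pi\nu/2)\,q^\nu/(1-q^\nu)$, with a nonzero coefficient.
- Every other pole that stays simple at $\nu=\nu^*$ gives terms of the first two kinds in $E_J$.
- If $k\nu^*$ is an integer, which forces $k\ge3$, the poles $ik\nu$ and $ik\nu^*$ merge at $\nu=\nu^*$. The sum of their residues is a divided difference, and gives terms of the first and third kinds. ∎

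## 4. Planar lattices

### 4.1 Exact enumeration

**Theorem 11.** *There are unique formal power series $L,N,\tau,g$ in $x$, with constant terms $1,0,0,1$, such that*
$$L(x)=W(x,\tau(x))=W^s(x,\tau(x^2),g(x))=\exp\sum_{k\ge1}\frac{N(x^k)}k,$$
$$2N(x)=\frac1{1+\tau(x)}-\frac1{L(x)}+\frac{L(x)}{L(x^2)}-\frac{g(x)}{1+\tau(x^2)}.$$
*The series $L$ is $\sum_{n\ge2}\ell_nx^{n-2}$. Likewise, $\hat L$ is determined by $\hat\tau(0)=0$ and*
$$\hat L=W(x,\hat\tau),\qquad2\log\hat L=\frac1{1+\hat\tau}-\frac1{\hat L}+S(x,\hat L).$$

*Proof.* We have $W=1+\tau+O(x)$ and $W^s=g+O(x)$, so $L$ determines $\tau$ and $g$. By Proposition 5, the remaining equations are then (1), or (2) in the labelled case. These determine the coefficients recursively, because $S$, $\Psi$ and $\Psi^s$ are divisible by $x$. ∎

With Proposition 6, this computes $\ell_n$ in a polynomial number of arithmetic operations. The sequence starts, from $n=1$, with
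$$1,\ 1,\ 1,\ 2,\ 5,\ 15,\ 53,\ 221,\ 1061,\ \dots$$
The first seven terms are the numbers of all lattices [15]. Of the 222 lattices with eight elements, the missing one is the Boolean cube.

### 4.2 Asymptotic enumeration

We treat both cases together. In this subsection $L,N$ stand either for the series of (1) or for those of (2), and $\rho$ is the radius of convergence of $L$. Define $\tau(x)$ and $c(x)=1+\tau(x)$ by
$$\frac1{c(x)}=\frac1{L(x)}+\Psi(x,L(x)).$$
This is the series $\tau$, or $\hat\tau$, of Theorem 11. We will show that **$\rho$ is the least positive solution of $x=x_c(\tau(x))$**. The angle in Theorem 1 is then given by (9) at this point.

**Lemma 12.**

1. *We have $0.09<\rho<0.1$ and $L(\rho)<1.116$.*
2. *For $0<x\le\rho$, we have $0<-\tau(x)/c(x)<0.3x$.*
3. *The function $R^s(x,y,L(x^2))$ is holomorphic for $|x|<0.1$ and $|y-1|<1$. If moreover $|y-1|\le1/8$, then $|R^s_y|\le1/2$.*

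*Proof.* (1) By (F2), the numbers $t_n=(n+3)(n+4)SB_nx_0^n$ satisfy $t_n\le\max(t_{n-1},t_{n-2})$. Since $t_6,t_7<0.026$, we get $D(x_0)<1.113+0.026/9<1.116$.

Next, $R(x,y)$ diverges whenever $x>x_0$ and $y>D(x_0)$. Otherwise $\Psi$ would be analytic at $(x_0,D(x_0))$. Equation (3) at $\tau=0$ gives $D'(D^{-2}-\Psi_y)=\Psi_x>0$, and $D'(x_0)$ is finite by (F2). The implicit function theorem would make $D$ analytic at $x_0$, against Pringsheim's theorem.

Coefficientwise, $1+x+\frac32x^2+3x^3\le L\le D$, so $\rho\ge x_0$. For $x<\rho$ the sum $R(x,L(x))$ is finite, so $L(x)\le D(x_0)$. The lower bound on $L$ equals $1.118$ at $x=0.1$, so $\rho<0.1$.

(2) We have $-\tau/c=\Psi-(1-1/L)$. There are strictly fewer multisets than sequences, so $1-1/L<N$. Every prime network has an embedding, so $N\le\Psi$. This gives the lower bound.

For the upper bound, $\Psi+S\le2N\le2\log L\le L-1/L$ and $S\ge x$. Therefore $-\tau/c\le L-1-x$. By (1) and monotonicity, $(L(x)-1)/x<0.116/0.09<1.3$.

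(3) Consider $\Omega_{net}$ with $\tau=0$ and size variable $1/100$. Weighting a label $(h,k)$ by $20^h$, each level has at most $1/20+42/100=0.47$ times the weight of the previous one. So $\sum_hG_{h,0}20^h\le0.47/0.53<0.9$. By (6), the number $y_1=W^s(0.1,0,2)$ lies in $[2,4]$.

All weights are nonnegative here, so (4) holds numerically. Since $S(0.1,y_1)\ge y_1/6$, it gives $R^s(0.1,y_1,D(0.01))\le5y_1/6-2$. Holomorphy follows by domination. By convexity,
$$|R^s_y|\le\frac{5y_1/6-2}{y_1-9/8}<\frac12.\qquad∎$$

*Proof of Theorem 1.* Equations (1) and (2) have the form
$$\log L=\tfrac12\Psi(x,L)+B(x,L).\tag{13}$$
In the unlabelled case $B(x,y)=\frac12\Psi^s(x,y,L(x^2))+\sum_{k\ge2}N(x^k)/k$. In the labelled case $B=S/2$. By Lemma 12, $B$ is holomorphic for $|x|<0.1$ and $|y-1|<1$. Put
$$\mathcal F(x,\tau,y)=\log y+\frac1{2y}-\frac1{2c}-B(x,y),$$
so that $\mathcal F(x,\tau(x),L(x))=0$. For $0\le x\le\rho$ and $1\le y\le9/8$ we have $S_y\le2xy\le9/40$, and so
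$$\mathcal F_\tau>0,\qquad\mathcal F_y\ge\frac{40}{81}-\frac12\Big(\frac9{40}+\frac12\Big)>0.\tag{14}$$

*Step 1: the path $(x,\tau(x))$ reaches the critical curve.* The function $\tau$ is analytic on $[0,\rho)$ and continuous at $\rho$. Let $x^*$ be the least solution of $x=x_c(\tau(x))$ in $(0,\rho]$, or $\rho$ if there is none. Set $\tau^*=\tau(x^*)<0$.

By Lemma 12, the path lies in $\mathcal U\cap\{\tau<0\}$ for $0<x<x^*$. By analytic continuation, $L(x)=W(x,\tau(x))$ there, and (3) holds near each point of the path. Differentiating (3) in $\tau$ gives
$$c^2\,W_\tau\,(W^{-2}-\Psi_y)=1.\tag{15}$$
The last two factors tend to 1 as $x\to0$ and never vanish, so both stay positive.

Let $\mathcal E(x,\tau)=\mathcal F(x,\tau,W(x,\tau))$. If $(x^*,\tau^*)$ were in $\mathcal U$, then $x^*=\rho$, and $\mathcal E$ would be analytic there with $\mathcal E_\tau>0$ by (14). Then $\tau$ and $L$ would be analytic at $\rho$, which is impossible. So $(x^*,\tau^*)$ is on the critical curve.

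At this point, Lemma 12 gives $-0.03<r^2-r-1<0$, so $1.6<r<(1+\sqrt5)/2$. By (9), $\cos(\pi/5)<\cos\theta<5/6<\cos(2\pi/11)$. Hence $5<\nu^*<11/2$, and (10) applies.

By Cauchy's estimates, $W_\tau-\partial_\tau W_0$ tends to 0 as $(x^*,\tau^*)$ is approached within $\mathcal U$. So the holomorphic function $\mathcal E_0=\mathcal F(x,\tau,W_0)$ has $\partial_\tau\mathcal E_0>0$ at that point. Let $\tau_0(x)$ be the holomorphic solution of $\mathcal E_0=0$ through it, and put $t=x^*-x$. Since $\mathcal E-\mathcal E_0=O(q^5)$, we have $\tau(x)-\tau_0(x)=O(t^5)$ as $t\downarrow0$. Thus $q(x,\tau_0(x))=\lambda t+O(t^2)$ for some $\lambda\ge0$.

*Step 2: $\lambda>0$.* Suppose that $\lambda=0$. Fix a small $t>0$, and increase $\tau$ from $\tau(x)$ until the critical curve is reached. Both $\tau$ and $W$ change by $o(t)$, whereas $L(x^*)-L(x)\ge t$. So $1<W\le L(x^*)-t/2$ along this segment.

The function $\Psi$ is analytic at all these points $(x,W)$, so (3) and (15) persist. Since $W_\tau$ is bounded, $W^{-2}-\Psi_y\neq0$ at the endpoint. By (3), $W(x,\cdot)$ is then analytic at the endpoint. This contradicts the term $W_1q^\nu$ in (10), where $5<\nu<6$.

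*Step 3: the singularity of $L$.* Substitute $\tau=\tau_0(x)+t^{\nu^*}U$. As $t\to0$ with $|\arg t|\le3\pi/4$, we have $q\sim\lambda t$ and $\nu-\nu^*=O(t)$. By (10), locally uniformly in $U$,
$$t^{-\nu^*}\mathcal E\longrightarrow(\partial_\tau\mathcal E_0)\,(U-U^*),\qquad U^*=-\frac{\mathcal F_yW_1\lambda^{\nu^*}}{\partial_\tau\mathcal E_0}\neq0,$$
with all coefficients evaluated at the critical point. Rouché's theorem gives a unique root $U(t)$ near $U^*$. It is holomorphic and tends to $U^*$. For real $t>0$ we have $\mathcal E_0(x,\tau(x))=O(t^{\nu^*})$, so the value of $U$ given by $\tau(x)$ is bounded, and must be this root.

By (14), we can solve $\mathcal F=0$ as $y=\mathcal Y(x,\tau)$, with $\mathcal Y$ holomorphic and $\mathcal Y_\tau\ne0$. Therefore
$$L(x)=\mathcal Y(x,\tau_0(x))+\big(\mathcal Y_\tau U^*+o(1)\big)\,t^{\nu^*}.\tag{16}$$
So $L$ is singular at $x^*$, and $x^*=\rho$.

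*Step 4: there is no other dominant singularity.* Let $|x|=\rho$ with $x\ne\rho$, and write $y^*=L(\rho)$. Then $|L(x)|<y^*$ and $|L(x)-1|<y^*-1$. A network has more edges than inner vertices, so $R$ converges absolutely near $(x,L(x))$.

At this point $|S_y|\le(1-9/80)^{-2}-1<0.27$. By (15), we also have
$$|R_y|\le R_y(\rho,y^*)\le(y^*)^{-2}-S_y(\rho,y^*)\le(y^*)^{-2}-0.15.$$
With Lemma 12, this gives
$$\big|\tfrac12\Psi_y+B_y\big|\le\frac1{2(y^*)^2}+0.445<\frac1{y^*}<\frac1{|L(x)|}.$$
The implicit function theorem applied to (13) shows that $L$ is analytic at $x$.

The transfer theorem [11, Chapter VI] now turns (16) into $[x^n]L\sim C\rho^{-n}n^{-1-\nu^*}$. The constant $C$ is nonzero, hence positive. By (9), this is the announced formula.

It remains to compare the two cases. Since $\hat L\le L$ coefficientwise, their radii satisfy $\hat\rho\ge\rho$. Equality would give the same critical point, and hence $\hat L(\rho)=L(\rho)$, which is false. So $\hat\rho>\rho$, and $\hat\vartheta<\vartheta$ by (9). ∎

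### 4.3 Generating function of planar lattices

We do not know whether $\pi/\vartheta$ is irrational, so the criterion of [4], on which [5] relies, cannot be applied directly. We use instead the fact that the exponent $\nu$ varies with $x$.

*Proof of Theorem 2.* We keep the notation above, in the unlabelled case. Suppose that $L$ is D-finite. It has integer coefficients and a positive radius of convergence. By the André–Chudnovsky–Katz theorem [2], its minimal differential equation has only regular singularities, with rational exponents. So for small $t>0$, the function $L(\rho-t)$ is a polynomial in $\log t$ whose coefficients are Puiseux series. By (16), $\nu^*$ is then rational, say with denominator $n_0$. We will find arbitrarily high powers of $\log t$.

Let $\mu$ be the minimum of $\nu^*$ and the order of vanishing of $\nu(x,\tau_0(x))-\nu^*$ at $t=0$. Put
$$w=t^{1/n_0},\qquad z=t^\mu\log t,\qquad\tau=\tau_0(x)+t^{\nu^*}U.$$
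Call a quantity *regular* if it is a holomorphic function of $(w,z,U)$ near $(0,0,U^*)$.

The quotient $q/t$ is regular, and equals $\lambda$ at $w=0$. The quotient $(\nu-\nu^*)/t^\mu$ is regular too. Let $\beta(U)$ be its value at $w=0$. There are two cases.

- If $\mu<\nu^*$, then $\beta$ is a nonzero constant.
- If $\mu=\nu^*$, then $\beta(U)=\nu_\tau U$, and $\nu_x+\nu_\tau\tau_0'=0$ at the critical point. The gradient of $\nu$ is nonzero by (9), so $\nu_\tau\ne0$.

It follows that $(\nu-\nu^*)\log q$ is regular, with value $z\beta(U)$ at $w=0$. Hence $q^\nu/t^{\nu^*}$ is regular, with value $\lambda^{\nu^*}e^{z\beta(U)}$ at $w=0$.

Every term of $E_J/t^{\nu^*}$ is regular and vanishes at $w=0$. This is clear for the first two kinds. A term of the third kind is $t^{(j-1)\nu^*-\mu}$ times a regular quantity, and $j\ge3$.

By (10), for each $J$ the function $t^{-\nu^*}\mathcal E$ is therefore regular up to an error $O(t^{J-\nu^*})$. At $w=0$ its regular part equals $(\partial_\tau\mathcal E_0)\big(U-U^*e^{z\beta(U)}\big)$. Solving for $U$ by the implicit function theorem and substituting in $\mathcal Y$, we obtain
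$$L(\rho-t)=\mathcal Y(x,\tau_0(x))+t^{\nu^*}\mathcal L_J(w,z)+O(t^J).$$
Here $\mathcal L_J$ is holomorphic at the origin, and $\mathcal L_J(0,z)=\mathcal Y_\tau V(z)$, where
$$V=U^*e^{z\beta(V)}.$$

The series $V$ is not a polynomial, as one sees by comparing degrees in $V'=V\cdot(z\beta(V))'$. Distinct monomials $w^jz^k$ are distinct functions of the form $t^s\log^kt$. Since $J$ is arbitrary, the asymptotic expansion of $L$ contains $t^{\nu^*+k\mu}\log^kt$ for infinitely many $k$. This is the required contradiction. ∎
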